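\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Infs}{\operatorname{Inf}^s}
\newcommand{\Infc}{\operatorname{Inf}^c}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the invariance principle on the slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus, Kindler, Mossel and Wimmer proved that a harmonic multilinear polynomial with low degree and low influences has nearly the same distribution on a slice of the Boolean cube, on the biased cube, and on Gaussian space. We give a short elementary proof of their theorem, with explicit constants.

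The proof rests on one identity. Under any permutation-invariant coupling $(X,Y)$ of the slice and the cube, $\EE[(f(X)-f(Y))^2]$ is a non-negative combination of the same quantity for the products $(x_1-x_2)\cdots(x_{2r-1}-x_{2r})$. These involve few coordinates, so a union bound handles them. The argument also recovers the theorem of Filmus and Mossel, which compares the slice and the cube up to degree $o(\sqrt n)$ with no assumption on influences. It uses no orthogonal basis for the slice, Poincar\'e inequality, martingale or representation theory.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many questions about Boolean functions become easier when random bits are replaced by Gaussians. The \emph{invariance principle} of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO} justifies this replacement for multilinear polynomials of low degree and low influences. Its proof exchanges the coordinates one at a time, and so needs them to be independent.

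A basic example of dependent coordinates is the uniform measure $\nu$ on the \emph{slice}
\[
 \binom{[n]}{pn} = \{x \in \{0,1\}^n : x_1+\cdots+x_n = pn\}.
\]
The polynomial $\sum_i x_i$ tells $\nu$ apart from the $p$-biased product measure $\mu$, so an invariance principle has to restrict the polynomials. The natural class consists of the \emph{harmonic} ones, those with $\sum_i \partial f/\partial x_i = 0$, which suffice to represent every function on the slice~\cite{Dunkl}. Filmus, Kindler, Mossel and Wimmer~\cite{FKMW} proved an invariance principle for this class, stated below as Theorem~\ref{thm:invariance}. We derive it from the following estimate, whose proof takes about a page from first principles.

\begin{theorem} \label{thm:coupling}
Let $\sigma = \sqrt{p(1-p)n}$. There is a coupling of $X \sim \nu$ and $Y \sim \mu$ such that for every $d \leq \sigma/10$ and every harmonic multilinear polynomial $f$ of degree at most $d$,
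\[
 \EE[(f(X)-f(Y))^2] \leq \frac{10d}{\sigma}\,\VV_\nu[f]
 \qquad\text{and}\qquad
 \tfrac12 \|f\|_\nu \leq \|f\|_\mu \leq 2\|f\|_\nu.
\]
\end{theorem}

The original proof~\cite{FKMW} starts from an explicit orthogonal basis for the slice~\cite{F,Srinivasan}. It compares nearby slices using a Poincar\'e inequality, moves a thin layer of slices to Gaussian space using a two-dimensional invariance principle, and removes the conditioning there. Filmus and Mossel~\cite{FM} later compared $\nu$ and $\mu$ directly, for degree $o(\sqrt n)$ and arbitrary influences. They develop the $L^2$ theory of the slice, including two-sided Poincar\'e inequalities, and then decompose the increments of $f$ along a random increasing path using a martingale and a reverse martingale. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} treat general symmetric couplings on the multi-slice. Their result compares $f(X)$ with $\EE[f(X) \mid Y]$, rather than with the value of the same polynomial at $Y$.

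We borrow from all of these works. The coupling is the one in~\cite{FM,BKLM}, and the idea of using its symmetry to reduce to functions of few coordinates appears in~\cite{BKLM}. The case $X=Y$ of our identity, Lemma~\ref{lem:identity}, is known from~\cite{F} and~\cite[\S3.2]{FM}; the proof in~\cite{FM} also tests against product measures. The general case could be deduced from Schur's lemma. We instead use the polynomial argument behind the signed de Finetti theorem of Jaynes and of Kerns and Sz\'ekely (see~\cite{JKY}). Our contribution is the observation that the identity holds, with a very short proof, for a \emph{pair} of points, and that in this form it replaces both the $L^2$ theory and the martingale analysis.

\paragraph*{Paper organization}
Section~\ref{sec:overview} states the invariance principle and outlines the proof. Section~\ref{sec:prel} collects standard facts. The identity is proved in Section~\ref{sec:harmonicity}, and both theorems in Section~\ref{sec:invariance}. Section~\ref{sec:open} raises two questions. Appendix~\ref{sec:appendix} recalls the proof of the classical invariance principle, so that neither theorem depends on an outside result.

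\section{Overview} \label{sec:overview}

\subsection{Basic definitions}

\paragraph*{Measures}
Fix $n$ and $p \in (0,1)$ such that $k = pn$ is an integer, and put
\[
 q = 1-p, \qquad \sigma = \sqrt{pqn}, \qquad M = \frac{4}{pq} \geq 16.
\]
We compare the uniform measure $\nu$ on $\binom{[n]}{k}$, the product measure $\mu = \Ber(p)^n$, and the Gaussian measure $\cG = \Nor(p,pq)^n$. Expectation, variance and $L^2$ norm under a measure $\pi$ are written $\EE_\pi$, $\VV_\pi$ and $\|\cdot\|_\pi$. Points of $\{0,1\}^n$ are also viewed as subsets of $[n]$.

\paragraph*{Influences}
Let $f^{(ij)}$ be $f$ with the variables $x_i,x_j$ interchanged. Following~\cite{FKMW}, the slice-influences and cube-influences of $f$ are
\[
 \Infs_i[f] = \frac1n \sum_{j=1}^n \|f - f^{(ij)}\|_\nu^2, \qquad
 \Infc_i[f] = \left\|\frac{\partial f}{\partial x_i}\right\|_\mu^2.
\]

\subsection{Invariance principle}

The following is the main theorem of~\cite{FKMW} (Theorem~5.8 there), with its unspecified constants made explicit.\footnote{The range of the error parameter $\delta$ is left implicit in~\cite{FKMW}. Some upper bound is needed, since a non-zero harmonic polynomial of degree above $pn$ can vanish on the slice.}

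\begin{theorem} \label{thm:invariance}
Let $I_p = M^3$ and $0 < \delta \leq 1$. Let $f$ be a harmonic multilinear polynomial of degree $d$ with $\VV_\nu[f] \leq 1$ and $\max_i \Infs_i[f] \leq \tau$, where
\[
 \tau \leq I_p^{-d}\delta^6 \qquad\text{and}\qquad n \geq I_p^d/\delta^6.
\]
Then every $C$-Lipschitz function $\psi\colon\RR\to\RR$ and any two measures $\pi,\pi' \in \{\nu,\mu,\cG\}$ satisfy
\[
 |\EE_\pi[\psi(f)] - \EE_{\pi'}[\psi(f)]| \leq 7C\delta.
\]
The same holds with $\Infc_i$ in place of $\Infs_i$.
\end{theorem}

The proof runs as follows. Couple $X \sim \nu$ and $Y \sim \mu$ so that one contains the other. They typically differ in about $\sigma$ randomly placed coordinates, so a function of few coordinates rarely notices the difference. In particular this is true of
\[
 \chi_r = (x_1-x_2)(x_3-x_4)\cdots(x_{2r-1}-x_{2r}), \qquad \chi_0 = 1.
\]
Lemma~\ref{lem:identity} shows that for second moments, $\chi_0,\ldots,\chi_d$ are the only polynomials that need checking. This gives Theorem~\ref{thm:coupling}, which takes us from $\nu$ to $\mu$. The classical invariance principle then takes us from $\mu$ to $\cG$.

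\section{Preliminaries} \label{sec:prel}

\paragraph*{Harmonic multilinear polynomials}
Let $f = \sum_S c_S \prod_{i \in S} x_i$ be harmonic. We use two restatements of the definition. First, the derivative of $f(x_1-a,\ldots,x_n-a)$ with respect to $a$ vanishes, so
\begin{equation} \label{eq:shift}
 f(x) = \sum_S c_S \prod_{i \in S} (x_i - a) \qquad \text{for every } a \in \RR.
\end{equation}
Second, each coefficient of $\sum_j \partial f/\partial x_j$ vanishes, so
\begin{equation} \label{eq:zero-sum}
 \sum_{j \notin T} c_{T \cup \{j\}} = 0 \qquad \text{for every } T \subseteq [n].
\end{equation}

\paragraph*{Analysis on product spaces}
The characters $\omega_S = \prod_{i \in S} (x_i-p)/\sqrt{pq}$ are orthonormal under both $\mu$ and $\cG$. For a multilinear polynomial $f = \sum_S \hat f(S)\omega_S$, put
\[
 W_i[f] = \sum_{S \ni i} \hat f(S)^2 = pq \Infc_i[f].
\]
We need the classical invariance principle in the following form, proved in Appendix~\ref{sec:appendix}.

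\begin{proposition}[\cite{MOO}] \label{pro:MOO}
If $f$ is multilinear of degree at most $d$, with $\VV_\mu[f] \leq V$ and $\max_i W_i[f] \leq \eta$, then for every $C$-Lipschitz $\psi$,
\[
 |\EE_\mu[\psi(f)] - \EE_\cG[\psi(f)]| \leq 3C M^{d/4} (dV)^{1/3} \eta^{1/6}.
\]
\end{proposition}

\section{On harmonicity} \label{sec:harmonicity}

Call a random pair $(X,Y)$ of points of $\{0,1\}^n$ \emph{symmetric} if its law is unchanged when the same permutation is applied to the coordinates of both points.

\begin{lemma} \label{lem:identity}
Let $f = \sum_S c_S \prod_{i \in S} x_i$ be harmonic of degree at most $d \leq n/2$, and let $w_r = 2^{-r}\sum_{|S|=r} c_S^2$. Every symmetric pair $(X,Y)$ satisfies
\[
 \EE[f(X)f(Y)] = \sum_{r=0}^d w_r\, \EE[\chi_r(X)\chi_r(Y)].
\]
\end{lemma}
\begin{proof}
Suppose first that the $n$ pairs $(X_i,Y_i)$ are independent and identically distributed, and let $\kappa$ be the covariance of $X_1$ and $Y_1$. Expand $f(X)$ using~\eqref{eq:shift} with $a = \EE[X_1]$, and $f(Y)$ using~\eqref{eq:shift} with $a = \EE[Y_1]$. By independence the cross terms vanish, so $\EE[f(X)f(Y)] = \sum_S c_S^2 \kappa^{|S|}$. Also $\EE[\chi_r(X)\chi_r(Y)] = \EE[(X_1-X_2)(Y_1-Y_2)]^r = (2\kappa)^r$. This proves the identity in the i.i.d.\ case.

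For the general case, view $(x,y)$ as a word $z$ of length $n$ with letters $z_i = (x_i,y_i)$, and define
\[
 F(z) = f(x)f(y) - \sum_{r=0}^d w_r \chi_r(x)\chi_r(y), \qquad
 P(t_{00},t_{01},t_{10},t_{11}) = \sum_z F(z)\, t_{z_1}\cdots t_{z_n}.
\]
The i.i.d.\ case says that $P$ vanishes at every probability vector. Being homogeneous, $P$ vanishes on the whole positive orthant, so it is the zero polynomial. Its coefficients are the sums of $F$ over the orbits of words under permutations. The law of a symmetric pair is constant on each orbit, and therefore $\EE[F] = 0$.
\end{proof}

\section{Invariance principle} \label{sec:invariance}

\subsection{Main argument}

Order $[n]$ uniformly at random, and independently draw $L \sim \Bin(n,p)$. Let $X$ consist of the first $k$ elements and $Y$ of the first $L$. Then $X \sim \nu$, $Y \sim \mu$, the pair $(X,Y)$ is symmetric, and one of the two sets contains the other.

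\begin{lemma} \label{lem:chi}
For every integer $0 \leq r \leq \sigma$,
\[
 \EE[(\chi_r(X)-\chi_r(Y))^2] \leq \frac{2r}{\sigma}\left(\|\chi_r\|_\nu^2 + \|\chi_r\|_\mu^2\right).
\]
\end{lemma}
\begin{proof}
On the cube $\chi_r$ takes values in $\{0,\pm1\}$, and a point where it is non-zero has exactly $r$ ones and $r$ zeros in $[2r]$. Let $D$ be the event that $X$ and $Y$ differ inside $[2r]$. Since the sets are nested, on $D$ they have different numbers of ones in $[2r]$, so at most one of $\chi_r(X),\chi_r(Y)$ is non-zero. Hence
\[
 \EE[(\chi_r(X)-\chi_r(Y))^2] = \Pr[D,\ \chi_r(X) \neq 0] + \Pr[D,\ \chi_r(Y) \neq 0],
\]
and it suffices to show that $\Pr[D \mid \chi_r(Z) \neq 0] \leq 2r/\sigma$ for $Z = X$ and for $Z = Y$.

Given $Z$ and $L$, the other point is obtained by flipping $|L-k|$ uniformly chosen ones of $Z$ if $Z$ is the larger set, and $|L-k|$ uniformly chosen zeros of $Z$ otherwise. There are at least $\min(k,n-k) \geq \sigma^2$ candidates, and if $\chi_r(Z) \neq 0$ then exactly $r$ of them lie in $[2r]$. By the union bound,
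\[
 \Pr[D \mid \chi_r(Z) \neq 0] \leq \frac{r}{\sigma^2}\, \EE\bigl[\,|L-k| \bigm| \chi_r(Z) \neq 0\bigr].
\]
The conditional law of $L$ is $\Bin(n,p)$ when $Z = X$, and $r + \Bin(n-2r,p)$ when $Z = Y$. Both have variance at most $\sigma^2$ and mean within $r$ of $k$, so the last expectation is at most $\sigma + r \leq 2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $a = \|f\|_\nu$ and $b = \|f\|_\mu$, and note that $d \leq \sigma \leq n/2$. Apply Lemma~\ref{lem:identity} to the symmetric pairs $(X,X)$, $(X,Y)$ and $(Y,Y)$. Since $w_r \geq 0$, Lemma~\ref{lem:chi} gives
\[
 \EE[(f(X)-f(Y))^2] = \sum_{r=0}^d w_r\, \EE[(\chi_r(X)-\chi_r(Y))^2]
 \leq \frac{2d}{\sigma} \sum_{r=0}^d w_r \left(\|\chi_r\|_\nu^2 + \|\chi_r\|_\mu^2\right) = \frac{2d}{\sigma}(a^2+b^2).
\]
The left side is at least $(a-b)^2$ by the triangle inequality, and $2d/\sigma \leq 1/5$. Thus $5(a-b)^2 \leq a^2+b^2$, which rearranges to $(2a-b)(a-2b) \leq 0$, that is, $a/2 \leq b \leq 2a$. The right side is therefore at most $10da^2/\sigma$. Applying this bound to $f - \EE_\nu[f]$ replaces $a^2$ by $\VV_\nu[f]$.
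\end{proof}

This completes the comparison of the slice with the cube. To continue to Gaussian space we have to bound $W_i[f]$, which we do using a variant of~\cite[Lemma~5.4]{FKMW}.

\begin{lemma} \label{lem:influences}
If $f$ is harmonic and multilinear of degree at most $\sigma/10$, then $W_i[f] \leq 4\Infs_i[f]$ for all $i$.
\end{lemma}
\begin{proof}
By~\eqref{eq:shift} we have $\hat f(S) = (pq)^{|S|/2} c_S$. So by~\eqref{eq:zero-sum}, for each $T$ the numbers $\hat f(T \cup \{j\})$, $j \notin T$, sum to zero. Parseval's identity and convexity give
\[
 \sum_{j=1}^n \|f - f^{(ij)}\|_\mu^2
 = 2\sum_{T \not\ni i}\, \sum_{j \notin T} \bigl(\hat f(T \cup \{i\}) - \hat f(T \cup \{j\})\bigr)^2
 \geq 2\sum_{T \not\ni i} (n-|T|)\, \hat f(T \cup \{i\})^2 \geq n W_i[f],
\]
where the last step uses $\deg f \leq n/2$. Each $f - f^{(ij)}$ is harmonic, so by Theorem~\ref{thm:coupling} the left side is at most $4n\Infs_i[f]$.
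\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
We may assume $d \geq 1$. The hypothesis on $n$ gives $\sigma = 2\sqrt{n/M} \geq 2M^d/\delta^3 \geq 10d/\delta^2$. Hence Theorem~\ref{thm:coupling} applies, and
\[
 |\EE_\nu[\psi(f)] - \EE_\mu[\psi(f)]| \leq C\,\EE|f(X)-f(Y)| \leq C\sqrt{10d/\sigma} \leq C\delta.
\]
The same theorem gives $\VV_\mu[f] \leq \|f - \EE_\nu[f]\|_\mu^2 \leq 4$. Moreover $W_i[f] \leq 4\tau$: this is Lemma~\ref{lem:influences} if the slice-influences are bounded by $\tau$, and is immediate if the cube-influences are. By Proposition~\ref{pro:MOO},
\[
 |\EE_\mu[\psi(f)] - \EE_\cG[\psi(f)]| \leq 6C M^{d/4} d^{1/3} \tau^{1/6} \leq 6C M^{-d/4} d^{1/3} \delta \leq 6C\delta,
\]
since $M^{d/4} \geq 2^d$. Adding the two bounds covers the pair $\nu,\cG$.
\end{proof}

\subsection{Corollaries}

The first display in the last proof makes no use of influences, so it also proves the invariance principle of~\cite{FM}.

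\begin{corollary} \label{cor:FM}
If $f$ is harmonic and multilinear of degree $d \leq \sigma/10$, and $\VV_\nu[f] \leq 1$, then for every $C$-Lipschitz $\psi$,
\[
 |\EE_\nu[\psi(f)] - \EE_\mu[\psi(f)]| \leq C\left(\frac{10d}{\sqrt{p(1-p)n}}\right)^{1/2}.
\]
\end{corollary}

Bounds on distribution functions follow as in~\cite{MOO,FKMW}. For the CDF distance we quote the Carbery--Wright inequality~\cite{CW}: if $g$ is a polynomial of degree $d \geq 1$ with $\VV_\cG[g] \geq 1$, then $\Pr_\cG[|g-s| \leq \epsilon] = O(d\epsilon^{1/d})$ for all $s \in \RR$ and $\epsilon > 0$, with an absolute implied constant.

\begin{corollary} \label{cor:cdf}
Assume the hypotheses of Theorem~\ref{thm:invariance}, and let $\epsilon = \sqrt{7\delta}$. For all $\pi,\pi' \in \{\nu,\mu,\cG\}$ and $s \in \RR$,
\[
 \Pr_\pi[f \leq s] \leq \Pr_{\pi'}[f \leq s+\epsilon] + \epsilon,
\]
so the L\'evy distance between $f(\pi)$ and $f(\pi')$ is at most $\epsilon$. If $\VV_\nu[f] = 1$, then also
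\[
 \bigl|\Pr_\pi[f \leq s] - \Pr_{\pi'}[f \leq s]\bigr| = O(d\,\delta^{1/(2d)}).
\]
\end{corollary}
\begin{proof}
Let $\psi$ equal $1$ up to $s$, equal $0$ from $s+\epsilon$ on, and be linear in between. Theorem~\ref{thm:invariance} with $C = 1/\epsilon$ gives the first claim. If $\VV_\nu[f] = 1$, then $\VV_\cG[f] = \|f - \EE_\mu[f]\|_\mu^2 \geq 1/4$ by Theorem~\ref{thm:coupling}. The first claim and the Carbery--Wright inequality for $2f$ now give
\[
 \bigl|\Pr_\pi[f \leq s] - \Pr_\cG[f \leq s]\bigr| \leq \epsilon + \Pr_\cG[|f-s| \leq \epsilon] = O(d\,\delta^{1/(2d)}).
\]
The same holds for $\pi'$, and the second claim follows.
\end{proof}

Taking $\delta$ small yields the special case stated in the introduction of~\cite{FKMW} (Theorem~1.1 there), under the normalization $\VV_\nu[f] = 1$ used in its proof (Corollary~5.11 there). That normalization cannot be relaxed to $\VV_\nu[f] \leq 1$. A small multiple of $x_1 - \frac1n\sum_i x_i$ has small influences and takes only two values on the slice, while all its atoms under $\mu$ have mass $O_p(n^{-1/2})$.

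\section{Open problems} \label{sec:open}

The proof suggests two questions.
\begin{enumerate}
 \item For fixed $d$ and $p$, Corollary~\ref{cor:FM} gives an error of order $n^{-1/4}$. What is the optimal rate for Lipschitz test functions?
 \item The reduction to the i.i.d.\ case in Lemma~\ref{lem:identity} works over any finite alphabet. Can it also shorten the proofs of the multi-slice results in~\cite{BKLM}?
\end{enumerate}

\appendix

\section{The classical invariance principle} \label{sec:appendix}

This is the standard argument of~\cite{MOO} (see also~\cite[Chapters 9 and 11]{Ryan}), included to justify the constants in Proposition~\ref{pro:MOO}.

\begin{proof}[Proof of Proposition~\ref{pro:MOO}]
We may assume that $f$ is not constant. Work in the variables $\xi_i = (x_i-p)/\sqrt{pq}$, where the $x_i$ are independent and each is either $\Ber(p)$ or $\Nor(p,pq)$. In both cases $\EE[\xi_i] = 0$, $\EE[\xi_i^2] = 1$ and $\EE[\xi_i^4] \leq M/4$, whence $|\EE[\xi_i^3]| \leq \sqrt M/2$.

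We first prove Bonami's inequality $\EE[g^4] \leq M^d\, \EE[g^2]^2$ for multilinear $g$ of degree at most $d$, by induction on the number of variables. It is clear for constants. Otherwise write $g = u + \xi_n v$, where $u,v$ do not involve $\xi_n$ and $\deg v \leq d-1$. Expanding, and using $2\sqrt M\,|uv^3| \leq 2u^2v^2 + Mv^4/2$, we get
\[
 \EE[g^4] \leq \EE[u^4] + 8\,\EE[u^2v^2] + M\,\EE[v^4] \leq M^d\bigl(\EE[u^2] + \EE[v^2]\bigr)^2 = M^d\,\EE[g^2]^2.
\]
The second inequality uses Cauchy--Schwarz, the induction hypothesis and $\sqrt M \geq 4$.

For $t > 0$ let $\psi_t(s) = \EE[\psi(s+tG)]$, where $G \sim \Nor(0,1)$. Then $|\psi_t - \psi| \leq Ct$ and
\[
 |\psi_t'''(s)| = t^{-2}\,\bigl|\EE[\psi'(s+tG)(G^2-1)]\bigr| \leq 2C/t^2.
\]
Replace the Bernoulli variables by Gaussians one at a time. At step $i$ write $f = u + \xi_i v$, where $u,v$ do not involve $\xi_i$ and $\EE[v^2] = W_i[f]$. In the Taylor expansion of $\psi_t(u + \xi_i v)$ around $u$, the terms of order at most two have the same expectation before and after the replacement. By Bonami's inequality, each of the two remainders has expected absolute value at most
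\[
 \frac{C}{3t^2}\,\EE|\xi_i v|^3 \leq \frac{C}{3t^2}\, M^{3d/4}\, W_i[f]^{3/2}.
\]
Summing over $i$ and using $\sum_i W_i[f] = \sum_S |S|\hat f(S)^2 \leq dV$, we obtain
\[
 |\EE_\mu[\psi(f)] - \EE_\cG[\psi(f)]| \leq 2Ct + \frac{C}{t^2}\, M^{3d/4}\, dV \sqrt\eta.
\]
The choice $t^3 = M^{3d/4}\, dV\sqrt\eta$ gives the stated bound.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BKLM}
Mark Braverman, Subhash Khot, Noam Lifshitz, and Dor Minzer.
\newblock An invariance principle for the multi-slice, with applications.
\newblock In {\em FOCS}, 2021. arXiv:2110.10725.

\bibitem{CW}
Anthony Carbery and James Wright.
\newblock Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\RR^n$.
\newblock {\em Math. Res. Lett.}, 8(3):233--248, 2001.

\bibitem{Dunkl}
Charles~F. Dunkl.
\newblock A Krawtchouk polynomial addition theorem and wreath products of symmetric groups.
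\newblock {\em Indiana Univ. Math. J.}, 25:335--358, 1976.

\bibitem{F}
Yuval Filmus.
\newblock An orthogonal basis for functions over a slice of the Boolean hypercube.
\newblock {\em Electron. J. Combin.}, 23(1):P1.23, 2016.

\bibitem{FKMW}
Yuval Filmus, Guy Kindler, Elchanan Mossel, and Karl Wimmer.
\newblock Invariance principle on the slice.
\newblock {\em ACM Trans. Comput. Theory}, 10(3), 2018. Numbering follows arXiv:1504.01689.

\bibitem{FM}
Yuval Filmus and Elchanan Mossel.
\newblock Harmonicity and invariance on slices of the Boolean cube.
\newblock {\em Probab. Theory Related Fields}, 175:721--782, 2019. arXiv:1507.02713.

\bibitem{JKY}
Svante Janson, Takis Konstantopoulos, and Linglong Yuan.
\newblock On a representation theorem for finitely exchangeable random vectors.
\newblock {\em J. Math. Anal. Appl.}, 442:703--714, 2016. arXiv:1410.1777.

\bibitem{MOO}
Elchanan Mossel, Ryan O'Donnell, and Krzysztof Oleszkiewicz.
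\newblock Noise stability of functions with low influences: Invariance and optimality.
\newblock {\em Ann. Math.}, 171:295--341, 2010.

\bibitem{Ryan}
Ryan O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{Srinivasan}
Murali~K. Srinivasan.
\newblock Symmetric chains, Gelfand--Tsetlin chains, and the Terwilliger algebra of the binary Hamming scheme.
\newblock {\em J. Algebr. Comb.}, 34(2):301--322, 2011.

\end{thebibliography}

\end{document}
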